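\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\br}{\mathbf r}
\newcommand{\bp}{\mathbf p}
\newcommand{\bP}{\mathbf P}
\newcommand{\by}{\mathbf y}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}

\begin{document}
\title{Uniqueness of the density matrix for a mesoscopic current ribbon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N\ge3$ electrons with Coulomb interactions on a closed ribbon, allowing for impurities, a magnetic field, and a time-dependent flux. We find all exact density matrices $e^{-\hat K}$ in which no term of $\hat K$, local or not, involves all $N$ electrons. Apart from the center-of-mass mode of a parabolic channel, $\hat K$ must be a polynomial in the energy and the angular momentum, which singles out the constrained-equilibrium form of Heinonen and Johnson. Such a density matrix can exist under an electromotive force if and only if the ribbon is clean and either the field vanishes or the confinement is parabolic.
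\end{abstract}
\maketitle

Several theories describe a steady mesoscopic current by a density matrix of equilibrium type. Hershfield \cite{Hershfield} wrote the steady state as $\exp[-\beta(\hat H-\hat Y)]$, with an implicitly defined operator $\hat Y$. Heinonen and Johnson (HJ) \cite{HJ1} obtained an explicit form by maximizing the entropy at fixed current. For a single current $\hat I$ it reads
\begin{equation}
\hat\rho=e^{-\beta(\hat H-\mu\hat N-\xi\hat I)}.
\label{HJ}
\end{equation}
In Ref.~\onlinecite{HJ2} they derived Eq.~(\ref{HJ}) without the entropy principle in one case: a clean ribbon of interacting electrons, initially in equilibrium, through which an integer number of flux quanta is threaded adiabatically. Bokes and Godby \cite{BG} later imposed stationarity as a further constraint. This replaces $\hat I$ by its infinite-time average, which for interacting electrons is again known only implicitly.

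These results leave open the question that prompted Ref.~\onlinecite{HJ2}, namely which observables should be constrained. Any choice of observables $\hat O_a$ leads to
\begin{equation}
\hat\rho=e^{-\hat K},\qquad \hat K=\sum_a\lambda_a(t)\hat O_a ,
\label{maxent}
\end{equation}
and the choice is consistent with the dynamics only if $\hat K$ obeys the Liouville equation. Without interactions there are infinitely many consistent choices, since every occupation number is conserved. With interactions, a solved example cannot exclude other choices.

In this paper we answer the question for the closed interacting ribbon. We allow $\hat K$ to be any sum of operators that act on at most $N-1$ of the $N$ electrons. These may be nonlocal, need not be rotationally invariant, and may depend on time. We then find every solution of the Liouville equation, at fixed $N$ and $R$ (the ribbon radius) and at any interaction strength. For one- and two-body observables in a clean, nonparabolic ribbon without a field, the answer is Eq.~(\ref{HJ}), up to one term in the exponent proportional to $\hat I^2$. The same classification tells exactly when impurities or a magnetic field destroy solutions of this type.

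The solutions themselves come from known symmetries. These are the separation of the rotational motion in a clean ring \cite{HJ2,MWL}, and Kohn's theorem and its extensions to parabolic wells \cite{Kohn}. What is new is that there are no others. Results of that kind go back to Bruns' theorem on the algebraic integrals of celestial mechanics \cite{Bruns}. Gurevich and Suhov \cite{GS} characterized the stationary Gibbs-type states of infinite classical gases, and polynomial integrals have been studied for hard balls \cite{Kozlov} and for confined rods \cite{rods}. In quantum mechanics, Kozlov and Treshchev \cite{KT} treated conserved differential operators for potentials that are finite sums of exponentials. Shiraishi's method \cite{Shiraishi} excludes conserved quantities of short spatial range in many lattice models, including the Hubbard model in two or more dimensions \cite{Futami}. We borrow from this literature the expansion in powers of momentum and the use of collisions. The quantum results just cited assume that the conserved quantity is local. Here locality will be derived.

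We use units with $\hbar=e=m^*=k_B=1$. A point on the ribbon is $\br=(x,z)$, where $x=R\theta$ is defined modulo $2\pi R$ and $z$ is real. The electrons are spinless, with Hamiltonian
\begin{equation}
\hat H=\sum_i\left[\tfrac12\big(\hat p_{xi}+Bz_i+A(t)\big)^2+\tfrac12\hat p_{zi}^2+U(\br_i)\right]+\sum_{i<j}V(\br_i-\br_j).
\label{H}
\end{equation}
Here $B$ is the cyclotron frequency of a uniform field normal to the ribbon. The flux $\Phi(t)$ through the bore enters by $A=\Phi/(\Phi_0R)$, with $\Phi_0$ the flux quantum, and is any smooth function of time. We write $\hat H_0$ for $\hat H$ at $A=0$.

The potential $U$ is real and smooth. It is the sum of a confining part $V_c(z)$, which tends to $+\infty$ as $|z|\to\infty$, and an impurity part, which tends uniformly to zero there. The ribbon is \emph{clean} if $U$ does not depend on $x$, and \emph{dirty} otherwise. It is \emph{parabolic} if $U=\frac12\omega_0^2z^2$ after a shift of the origins of $z$ and of energy. The interaction is real, even, and smooth for $\br\ne0$. We assume that for some $g>0$ and $\sigma>0$
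\begin{equation}
\epsilon^{\sigma}V(\epsilon\br)\to g|\br|^{-\sigma}\qquad(\epsilon\to0),
\label{core}
\end{equation}
together with all derivatives, uniformly on compact sets that exclude $\br=0$. Bare, Yukawa, and gate-screened Coulomb interactions, taken along the chord, all satisfy this with $\sigma=1$. When we speak of normalized states we also assume that $V$ is bounded below and that $V_c$ grows fast enough for equilibrium states to exist.

Let $\hat\bP=\sum_i\hat\bp_i$, $\hat Z=\sum_iz_i$, and $\hat\Pi=\hat P_x+B\hat Z+NA$. The angular momentum is $\hat L_z=R\hat P_x$ and the current is $\hat I=\hat\Pi/2\pi R$. With the notation $\cD\hat O=\partial_t\hat O+i[\hat H,\hat O]$ we have
\begin{align}
\cD\hat Z&=\hat P_z, & \cD\hat P_x&=-\textstyle\sum_i\partial_xU(\br_i),\nonumber\\
\cD\hat H&=\dot A\,\hat\Pi, & \cD\hat P_z&=-B\hat\Pi-\textstyle\sum_i\partial_zU(\br_i).
\label{eom}
\end{align}
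A parabolic ribbon has a Kohn mode. With $\omega^2=\omega_0^2+B^2$, put
\begin{equation}
\hat a=\hat P_z-i\omega\Big(\hat Z+\frac{B\hat P_x}{\omega^2}\Big),\qquad
\hat H_1=\hat H_0-\frac{\hat a^\dagger\hat a}{2N},\qquad
\hat b=e^{i\omega t}\big[\hat a-\alpha(t)\big],
\label{kohn}
\end{equation}
where $\dot\alpha=-i\omega\alpha-NBA$. Equation~(\ref{eom}) gives $\cD\hat b=0$. Since $[\hat a,\hat a^\dagger]=2N\omega$ and $[\hat H_0,\hat a]=-\omega\hat a$, the operator $\hat H_1$ commutes with $\hat a$, $\hat a^\dagger$, and $\hat P_x$. Hence $\cD\hat H_1=0$ as well.

We next specify the operators $\hat K$ to be considered. Write $q=(\br_1,\dots,\br_N)$. Let $\cX$ be the set of configurations in which no two electrons coincide, and $\bar\cX$ the whole configuration space. Test functions are smooth and antisymmetric, with compact support in $\cX$. We assume that on an open time interval $J$, $\hat K(t)$ has a distribution kernel $K(q,q';t)$ on $\cX\times\cX$, antisymmetric in each argument, and that its matrix elements between test functions obey the Liouville equation
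\begin{equation}
\cD\hat K=0.
\label{liouville}
\end{equation}
The matrix elements are then smooth in $t$, because $\hat H$ maps test functions to test functions. Equation~(\ref{liouville}) follows from unitary evolution of $e^{-\hat K}$ whenever $\|\hat K(t)\psi\|$ is locally bounded in $t$ for each test function $\psi$. Operator identities below are meant on test functions.

We call $\hat K$ \emph{few-body} if it never displaces all the electrons at once:
\begin{equation}
K(q,q';t)=0\quad\text{on the open set where }\br_i\neq\br_j'\text{ for all }i,j.
\label{fewbody}
\end{equation}
Every sum of terms acting on at most $N-1$ electrons has this property, since each term contains a delta function for a spectator. So does every differential operator. Our main result is the following.

\emph{For $N\geq3$, the few-body solutions of Eq.~(\ref{liouville}) on $J$ are exactly the polynomials, with constant coefficients, in the operators listed here.}
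\begin{itemize}
\item[(a)] \emph{Clean, nonparabolic ribbon: $\hat L_z$ and $\hat H_0$ if $B=0$; $\hat L_z$ and $\hat H$ if the flux is constant on $J$; and $\hat L_z$ alone otherwise.}
\item[(b)] \emph{Dirty ribbon: $\hat H$ if the flux is constant on $J$; otherwise only the identity.}
\item[(c)] \emph{Parabolic ribbon: $\hat L_z$, $\hat H_1$, $\hat b$, and $\hat b^\dagger$.}
\end{itemize}

All these polynomials are solutions, by Eqs.~(\ref{eom}) and (\ref{kohn}) and because $\hat H=\hat H_0+A\hat P_x+NA^2/2$ when $B=0$. To prove the converse we first show that $\hat K$ is a differential operator, and then remove its terms one order at a time. Both steps rest on two facts about the free-streaming operator $D=p\cdot\nabla_q$, where $p=(\bp_1,\dots,\bp_N)$. These hold for any number of electrons. A \emph{symbol} will mean a polynomial in $p$ with coefficients depending on $q$. Symbols of negative degree are zero.

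(I) \emph{Let $k$ be a symbol, homogeneous of degree $s$, with distribution coefficients, and let $Dk=f$. Then $k$ is smooth wherever $f$ is. If the equation holds on $\cX$ and $f$ extends smoothly to $\bar\cX$, so does $k$. If $f=0$ on a domain whose preimage in the covering space $\mathbb R^{2N}$ is connected, then $k$ is independent of the $x_i$ and is a polynomial of degree at most $s$ in the $z_i$.}

This is a standard property of Killing tensors \cite{Sharafutdinov}, with a short proof. For a constant vector $v$ put $X=v\cdot\nabla_q$ and $Y=v\cdot\nabla_p$. Then $[D,Y]=-X$, and $X$ commutes with $D$ and $Y$. Commuting $Y^m$ with $D$ a total of $m$ times gives
\begin{equation}
m!\,(-X)^m=\sum_{j=0}^m(-1)^j\binom mj D^{m-j}Y^mD^j .
\end{equation}
Apply this to $k$ with $m=s+1$. The $j=0$ term vanishes, and the others contain only $f$. Thus every $q$-derivative of $k$ of order $s+1$ is a differential expression in $f$, which proves smoothness. If $f$ is smooth on a ball in $\bar\cX$, these derivatives extend to the ball and remain compatible, so they are the derivatives of a smooth symbol there. That symbol differs from $k$ by a single polynomial in $q$, since removing the coincidence set, of codimension two, leaves the ball connected. Finally, if $f=0$ then $k$ is a polynomial on the covering space, and periodicity removes the $x_i$. The argument is unchanged when $k$ and $f$ depend on parameters.

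The second fact restricts how the singularity of $V$ can appear in $f$. For a real antisymmetric matrix $\Lambda$ and $f=\sum_\gamma f_\gamma(q)p^\gamma$, define
\begin{equation}
\cS_\Lambda f=\sum_\gamma(\Lambda\nabla_q)^\gamma f_\gamma .
\end{equation}
Because $\nabla_q\cdot\Lambda\nabla_q=0$, we have $\cS_\Lambda Dk=0$ for every $k$. This is a form of the Saint-Venant compatibility condition \cite{Sharafutdinov}.

(II) \emph{Let $\by$ be either $\br_1-\br_2$ or the displacement of $\br_1$ from a fixed point. Near a point $q^0$ with $\by=0$, suppose that}
\begin{equation}
f=f_0+f_1V(\by)+\mathbf f_2\cdot\nabla V(\by),
\label{singular}
\end{equation}
\emph{where $f_0,f_1,\mathbf f_2$ are smooth symbols, homogeneous of degree $d$. If $\cS_\Lambda f=0$ for all $\Lambda$ and $\by\neq0$, then $\boldsymbol\eta\cdot\mathbf f_2(q^0,p)=0$ whenever $\boldsymbol\eta$ is perpendicular to the velocity $D\by$.}

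To see this, let $\iota\boldsymbol\eta$ denote $(\boldsymbol\eta,-\boldsymbol\eta,0,\dots)$ or $(\boldsymbol\eta,0,\dots)$ in the two cases, so that $\nabla_q=\iota\nabla_{\by}$ on functions of $\by$. Evaluate $\epsilon^{\sigma+d+1}\cS_\Lambda f$ at separation $\epsilon\by$, at points tending to $q^0$. By Eq.~(\ref{core}), only the term with $d+1$ derivatives on $V$ survives, and
\begin{equation}
Q(\nabla)|\by|^{-\sigma}=0,\qquad Q(\boldsymbol\eta)=\boldsymbol\eta\cdot\mathbf f_2(q^0,\Lambda\iota\boldsymbol\eta).
\end{equation}
In a complex coordinate $y$, the derivative $\partial_y^j\partial_{\bar y}^l|y|^{-\sigma}$ is a nonzero multiple of $y^{-j}\bar y^{-l}|y|^{-\sigma}$. For fixed $j+l$ these functions have different angular dependences, so $Q=0$. If $\boldsymbol\eta\ne0$ is perpendicular to $D\by$, then $v=\iota\boldsymbol\eta$ is perpendicular to $p$. The choice $\Lambda=(pv^T-vp^T)/|v|^2$ gives $\Lambda v=p$, which proves (II).

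We now show that a few-body solution is local. The idea is that a spectator electron feels the motion of any displaced charge. Let $n$ be the smallest number of coincidences $\br_i=\br_j'$ at any point in the support of $K$. By Eq.~(\ref{fewbody}), $n\ge1$. Suppose that $n<N$, and choose a point of the support with $n$ coincidences. After relabeling, the spectator positions $w=(\br_1,\dots,\br_n)$ agree with $w'=(\br'_1,\dots,\br_n')$ there. Collect the remaining variables in
\[
\lambda=(\br_{n+1},\dots,\br_N,\br'_{n+1},\dots,\br'_N,t).
\]
At the chosen value $\lambda^0$, these $2(N-n)$ positions are all distinct.

Let $\Gamma$ be the set of $w$ whose entries differ from each other and from these positions. It is exhausted by relatively compact domains $\Gamma_0$ that contain the chosen $w$ and have connected preimages in the covering space. Since $n$ is minimal, near $w=w'\in\Gamma$ and $\lambda=\lambda^0$ the support of $K$ lies in the set $w=w'$. A distribution supported on a submanifold is locally a finite sum of transverse derivatives of distributions on that submanifold \cite{Hormander}. So for $w\in\Gamma_0$ and $\lambda$ near $\lambda^0$, this part of $K$ is the kernel of a differential operator in $w$, with coefficients that are distributions in $(w,\lambda)$. Let $s\geq0$ be the smallest order of this operator as the neighborhood of $\lambda^0$ shrinks. Denote by $c_j$ the part of degree $j$ of its symbol, with all momenta placed on the right.

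The kernel form of Eq.~(\ref{liouville}) is a local equation, so it holds for this part of $K$ separately. Its terms of degree $s+1$ and $s$ give
\begin{equation}
Dc_s=0,\qquad Dc_{s-1}=-i(W-W')c_s+\cdots .
\label{spectator}
\end{equation}
Here $W=\sum_{i\le n<l}V(\br_i-\br_l)$, and $W'$ is the same sum with $\br_l'$ in place of $\br_l$. The dots come from $\partial_t$, the Hamiltonians of the displaced electrons, and the kinetic energy of the spectators. They are derivatives of $c_s$ with coefficients independent of $x_1,\dots,x_n$. The potential energy of the spectators alone enters through a commutator, and so only at lower degree.

By (I),
\[
c_s=\sum_\nu\gamma_\nu(\lambda)\varphi_\nu(z,p),
\]
where the $\gamma_\nu$ are distributions and the $\varphi_\nu$ are a finite basis of the $x$-independent solutions of $D\varphi=0$ of degree $s$. A polynomial in $w$ cannot vanish on one $\Gamma_0$ without vanishing on all of them, so $s$ does not depend on $\Gamma_0$. Applying $\cS_\Lambda\partial_{x_1}$ to the second of Eqs.~(\ref{spectator}) removes both the left side and the dots:
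\begin{equation}
\sum_\nu\gamma_\nu(\lambda)\,\cS_\Lambda[u\varphi_\nu]=0,\qquad
u=\sum_{l>n}\big[\partial_xV(\br_1-\br_l)-\partial_xV(\br_1-\br_l')\big].
\label{linear}
\end{equation}

At $\lambda=\lambda^0$ the quantities $\cS_\Lambda[u\varphi_\nu]$ are linearly independent as functions of $(w,\Lambda)$, $w\in\Gamma$. For suppose that $\cS_\Lambda[u\varphi]$ vanishes identically for some linear combination $\varphi$. Then (II), with $\by=\br_1-\br_{n+1}$, shows that $\varphi=0$ when $\br_1=\br_{n+1}$ and $p_{z1}\ne0$. As $\varphi$ is a polynomial independent of $x_1$, it vanishes on the whole hyperplane $z_1=z_{n+1}$. It is also constant along free trajectories, and every trajectory with $p_{z1}\neq0$ crosses this hyperplane. Hence $\varphi=0$.

We can therefore choose finitely many pairs $(w,\Lambda)$ for which the matrix in Eq.~(\ref{linear}) is invertible at $\lambda^0$, and take $\Gamma_0$ large enough to contain these $w$. The inverse matrix is smooth near $\lambda^0$, so all $\gamma_\nu$ vanish there as distributions. This contradicts the definition of $s$. It follows that $n=N$, so that $K$ is supported where $q'$ is a permutation of $q$.

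The part of $K$ near $q=q'$ thus defines a differential operator, which determines the rest by antisymmetry. We denote it again by $\hat K$; it obeys Eq.~(\ref{liouville}) on all of $\cX$. On any relatively compact subinterval of $J$ its order is finite, because the order is locally finite and the leading coefficients are polynomials in $q$. We work on such a subinterval, large enough to contain a time with $\dot A\neq0$ if there is one. The full result follows by enlarging it.

For a differential operator $\hat K$ of order at most $s$, write $k_j$ for the part of degree $j$ of its symbol, and call $k_s$ the leading symbol. If $\cD\hat K=\hat E$, the three highest degrees give
\begin{align}
Dk_s&=e_{s+1},\qquad Dk_{s-1}=e_s+\cdots,\nonumber\\
Dk_{s-2}&=e_{s-1}+\sum_{i<j}\nabla V(\br_i-\br_j)\cdot(\nabla_{\bp_i}-\nabla_{\bp_j})k_s+\cdots .
\label{hierarchy}
\end{align}
The dots stand for derivatives of $k_s$ in the first line, and of $k_s$ and $k_{s-1}$ in the second, with coefficients smooth on $\bar\cX$. At every lower degree, $Dk_j$ is likewise determined by $e_{j+1}$ and the higher $k$'s. By (I), a solution of Eq.~(\ref{liouville}) therefore has coefficients that are smooth on $\cX$. They are jointly smooth in $q$ and $t$, since the matrix elements are smooth in $t$.

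We need to keep track of how singular the source $\hat E$ can be. Consider an operator of order at most $s$, with smooth coefficients on $\cX$. We call it \emph{tame of order $s$} if the parts of its symbol of degrees $s$ and $s-1$ are smooth on $\bar\cX$, and the part of degree $s-2$ is a smooth symbol plus smooth multiples of the $V(\br_i-\br_j)$. Thus $\hat H$ is tame of order $2$, with leading symbol $T=p^2/2$. A product of tame operators is tame, with the orders added, because by Leibniz's rule the singular parts enter the third-highest degree undifferentiated. An operator that is tame of order $s$ is also tame of order $s+1$. The following statement is the basic step of the reduction.

(III) \emph{Let $N\ge3$. Suppose that $\hat K$ has order at most $s$, and that $\cD\hat K$ is tame of order $s+1$ with leading symbol}
\begin{equation}
e=C(T,\bP,Z)+\sum_i\chi(\br_i;T,\bP),
\label{source}
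\end{equation}
\emph{where $C$ is a polynomial, and $\chi$ is smooth in $\br$ and polynomial in $T$ and $\bP$. Then $\chi$ is independent of $x$ and at most linear in $z$. Moreover, $k_s$ is a polynomial in $T$, $\bP$, and $Z$, and $P_z\partial_Zk_s=e$.}

All of these quantities may depend smoothly on $t$. To prove (III), write $k=k_s$. By (I) and Eq.~(\ref{hierarchy}), $k_s$ and $k_{s-1}$ are smooth on $\bar\cX$. Near a point where just one pair $i,j$ coincides, $Dk_{s-2}$ then has the form (\ref{singular}), with $\mathbf f_2=(\nabla_{\bp_i}-\nabla_{\bp_j})k$. Let $\cR_{ij}$ generate rotations of $\bp_i-\bp_j$ at fixed $\bp_i+\bp_j$. By (II) and continuity,
\begin{equation}
\cR_{ij}k=0\qquad\text{whenever }\br_i=\br_j .
\label{collision}
\end{equation}
In other words, $k$ is unchanged by elastic collisions.

Next expand $Dk=e$ in a Fourier series in the $x_i$. On the component with wave numbers $m_i$, $D$ acts as $\sum_i(p_{zi}\partial_{z_i}+im_ip_{xi})$. Unless all $m_i$ vanish this operator is injective, as one sees from the terms of highest degree in the $p_{xi}$. For the component $(m_1,0,\dots,0)$ with $m_1\neq0$, the source is $\chi_{m_1}(z_1;T,\bP)$. By injectivity, that component of $k$ is independent of $z_2,\dots,z_N$. The left side of its equation therefore vanishes at $\bp_1=0$. With two or more electrons left over, $(T,\bP)$ still ranges over an open set, so $\chi_{m_1}=0$. Hence $\chi$ is independent of $x$, and by injectivity $k$ is independent of all the $x_i$.

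Equation~(\ref{collision}) now holds on the entire hyperplane $z_i=z_j$. Take the pair $1,2$, and use the coordinates $\zeta=z_1-z_2$, $z_1+z_2$, and $z_3,\dots,z_N$. Then
\[
D=D'+v\,\partial_\zeta,\qquad v=p_{z1}-p_{z2},
\]
where $D'$ is tangent to the hyperplane $\zeta=0$ and commutes with $\cR_{12}$. Note that $\cR_{12}e=0$ everywhere. Note also that a polynomial in $p$ which is annihilated by $\cR_{12}$ and divisible by $v$ must vanish, because every orbit of the rotation contains a point with $v=0$. We apply this observation three times at $\zeta=0$:
\begin{align}
v\,\partial_\zeta k&=e-D'k &&\Rightarrow\quad \partial_\zeta k=0,\nonumber\\
v\,\partial_\zeta^2k&=\partial_\zeta e &&\Rightarrow\quad \partial_\zeta^2k=0,\nonumber\\
v\,\partial_\zeta^3k&=\partial^2_\zeta e=\tfrac12\partial_z^2\chi &&\Rightarrow\quad \partial_z^2\chi=0 .
\end{align}
The second and third equations are $\zeta$-derivatives of $Dk=e$, simplified by the preceding line. Thus $\chi$ is at most linear in $z$, and $\partial_\zeta e=0$ everywhere. It follows that $\partial_\zeta k$ is constant along free trajectories. It vanishes at $\zeta=0$, which every trajectory with $v\neq0$ crosses, so it vanishes identically. The same holds for every pair. Hence $k$ depends on the positions only through $Z$, and $\cR_{ij}k=0$ everywhere.

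Finally, regard the $\bp_i-\bP/N$ as complex numbers with zero sum. On this space $\cR_{jl}$ acts as $\frac i2\tau\tau^T$, where $\tau$ is the difference of the $j$th and $l$th unit vectors. These generators span $i$ times the real symmetric matrices, and their commutators span the real antisymmetric ones. They therefore generate $U(N-1)$, which is transitive on spheres. So $k$ is a polynomial in $\bP$ and $T-\bP^2/2N$, with coefficients depending on $Z$. The equation $Dk=e$ now reads $P_z\partial_Zk=e$, which shows that these coefficients are polynomials in $Z$. This proves (III).

To use (III) repeatedly we subtract an operator with the same leading symbol. Let $F(T,\bP,Z)$ be a polynomial with time-dependent coefficients. We assign degree $2$ to $T$, degree $1$ to $\bP$, and degree $0$ to $Z$; these four variables are algebraically independent. Let $\hat F$, also written $[F]$, be obtained by the substitution
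\[
T^jP_x^lP_z^mZ^n\to\hat H^j\hat P_x^l\hat P_z^m\hat Z^n .
\]
If $F$ is homogeneous of degree $s$, then $\hat F$ is tame of order $s$ with leading symbol $F$. From Eq.~(\ref{eom}) and $[\hat Z,\hat P_z]=iN$ we find
\begin{equation}
\cD\hat F=\Big[P_z\partial_ZF+\delta F+\tfrac{iN}{2}\partial_Z^2F\Big]+\hat E_F,\qquad
\delta=\partial_t-BP_x\partial_{P_z}.
\label{DF}
\end{equation}
The remainder $\hat E_F$ is a sum of products of tame operators. It is tame of order $s-1$, with leading symbol
\begin{equation}
-\nabla_{\bP}F\cdot\sum_i\nabla U(\br_i)-B(BZ+NA)\partial_{P_z}F+\dot AP_x\partial_TF .
\label{EF}
\end{equation}

The parabolic case follows at once. There $\hat H$, $\hat\bP$, $\hat Z$, and $1$ span a Lie algebra that is closed under $\cD$, so $\cD$ maps the set of operators $\hat F$ into itself. Suppose that $\hat K$ has order at most $s$ and that $\cD\hat K=\hat G$ for some polynomial $G$. Then $G$ has degree at most $s+1$, and (III) shows that $k_s$ is a polynomial $F$. The difference $\hat K-\hat F$ satisfies the same hypothesis with $s-1$ in place of $s$. By induction, every solution is a polynomial in $\hat H$, $\hat\bP$, and $\hat Z$. Equation~(\ref{liouville}) is then a finite linear system of ordinary differential equations for its coefficients. At one instant the polynomial can be rewritten in terms of the conserved operators $\hat L_z$, $\hat H_1$, $\hat b$, and $\hat b^\dagger$. By uniqueness for that system, the same expression holds at all times. This proves (c).

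For the other ribbons we carry the subtraction through three orders.

(IV) \emph{Let the ribbon be nonparabolic, and let $\hat K$ have order at most $s$. Suppose that $\cD\hat K=\hat G+\hat E$, where $G$ is homogeneous of degree $s$, and $\hat E$ is tame of order $s-1$ with leading symbol polynomial in $T,\bP,Z$. Then $F=k_s$ is a polynomial in $T$ and $P_x$ if the ribbon is clean, and in $T$ alone if it is dirty. In both cases}
\begin{equation}
\partial_tF=G\big|_{P_z=0}.
\label{secular}
\end{equation}

Indeed, (III) with $e=0$ shows that $F$ is a polynomial in $T$ and $\bP$. By Eq.~(\ref{DF}), $\cD(\hat K-\hat F)$ is tame of order $s$ with leading symbol $G-\delta F$. A second use of (III) shows that the leading symbol $F_1$ of $\hat K-\hat F$ is a polynomial with
\begin{equation}
P_z\partial_ZF_1=G-\delta F .
\label{F1}
\end{equation}
Consequently
\begin{equation}
\cD(\hat K-\hat F-\hat F_1)=\hat E-\hat E_F-\Big[\delta F_1+\tfrac{iN}2\partial_Z^2F_1\Big]-\hat E_{F_1}.
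\end{equation}
This is tame of order $s-1$. By Eq.~(\ref{EF}), its leading symbol has the form (\ref{source}) with $\chi=\nabla_{\bP}F\cdot\nabla U$. A third use of (III) shows that $\mathbf n\cdot\nabla U$ is independent of $x$ and at most linear in $z$, where $\mathbf n$ is the real or imaginary part of any value of $\nabla_{\bP}F$.

In a clean, nonparabolic ribbon this forces $n_z=0$. In a dirty ribbon, let $\tilde U\not\equiv0$ be $U$ minus its average over $x$. Then $\mathbf n\cdot\nabla\tilde U=0$. If $n_z\neq0$, $\tilde U$ is constant along curves that run to $|z|=\infty$, where it tends to zero. If $n_z=0$ and $n_x\ne0$, it equals its own average over $x$, which is zero. Both are impossible, so $\mathbf n=0$. This gives the stated form of $F$. Equation~(\ref{secular}) is then Eq.~(\ref{F1}) at $P_z=0$, and (IV) is proved.

Now let $\hat K$ be a solution of order $s$. By (IV) with $G=0$ and $\hat E=0$, its leading symbol $F$ has constant coefficients. If the flux is constant, $\hat F$ is itself a solution. If the ribbon is clean and $B=0$, then $F(\hat H_0,\hat P_x)$ is a solution. In either case we subtract this solution, which lowers the order, and conclude by induction.

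It remains to treat a varying flux when the ribbon is dirty or $B\ne0$. Here it suffices to show that $F'=\partial_TF$ vanishes. The operator $\hat F$ is then a solution of the kind listed in (a) or (b), and the same induction applies. We may assume $s\geq2$. In $\cD\hat F$, each factor $\hat H$ is replaced in turn by $\dot A\hat\Pi$. We move $\hat\Pi$ to the right, using $i[\hat H,\hat\Pi]=B\hat P_z-\sum_i\partial_xU(\br_i)$, and obtain
\begin{equation}
\cD(\hat K-\hat F)=-\dot A\,[F'P_x]-\dot A\,[F'(BZ+NA)]+\hat E',
\label{driven}
\end{equation}
where $\hat E'$ is tame of order $s-3$, with leading symbol polynomial in $T$ and $\bP$. Statement (IV) applies to $\hat K-\hat F$, with $G=-\dot AF'P_x$. Its leading symbol $F_1$ therefore obeys
\begin{equation}
\partial_tF_1=-\dot AF'P_x .
\label{F1dot}
\end{equation}
In a dirty ribbon $F_1$ and $F'$ depend on $T$ alone. Equation~(\ref{F1dot}) then requires $\dot AF'=0$, and so $F'=0$.

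In a clean ribbon we subtract $\hat F_1$ as well. Its explicit time derivative cancels the first term in Eq.~(\ref{driven}), and its factors $\hat H$ are treated as before. Thus (IV) applies to $\hat K-\hat F-\hat F_1$, of order at most $s-2$, with
\begin{equation}
G=-\dot A\big\{F'(BZ+NA)+P_x\partial_TF_1\big\}.
\end{equation}
The left side of Eq.~(\ref{secular}) does not contain $Z$. Hence $\dot ABF'=0$, and again $F'=0$. This completes the proof of (a) and (b).

The hypotheses play a real role. Projectors on many-electron eigenstates are conserved and are not polynomials, so the limit of $N-1$ electrons cannot be raised. Without interactions the occupation numbers are further solutions. A strictly one-dimensional ring with inverse-square interactions has further conserved differential operators \cite{Sutherland}, whereas our result with $\sigma=2$ shows that a ribbon has none. Spin, on the other hand, changes little. For a spin-independent Hamiltonian the proof applies to each spin component of the kernel. The constant coefficients then become spin operators that commute with permutations, that is, polynomials in the total spin.

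We turn to the consequences for density matrices. Suppose first that the flux varies. If $\hat K$ is a polynomial in $\hat L_z$ alone, then $e^{-\hat K}$ cannot be normalized. This follows from $\mathrm{Tr}\,e^{-\hat K}\geq\sum_m\exp(-\langle\psi_m|\hat K|\psi_m\rangle)$, since there are infinitely many orthonormal test functions with $L_z=0$. On the other hand, $\beta\hat H_0$ is a normalizable solution for a clean ribbon with $B=0$, and $\beta(\hat H_1+\hat b^\dagger\hat b/2N)$ is one for a parabolic ribbon. Therefore \emph{a density matrix with a few-body exponent can solve the Liouville equation under an electromotive force if and only if the ribbon is clean and either $B=0$ or the confinement is parabolic.} This holds for every initial state and every switching rate. It concerns exact solutions, and does not say how long an approximate one may last.

Suppose next that the flux is constant, the ribbon is nonparabolic, and $\hat\rho$ is stationary. Then the identity $\hat K=\hat F$ extends beyond test functions, so no contact terms are left undetermined. To see this, let $\hat Q$ project on an eigenspace of $\hat H$. For a test function $\psi$ we have $\hat K\hat Q\psi=\hat Q\hat K\psi=\hat Q\hat F\psi=\hat F\hat Q\psi$, and the vectors $\hat Q\psi$ fill this finite-dimensional eigenspace. In a dirty ribbon $\hat\rho$ is thus a function of $\hat H$ alone. At zero flux and field it carries no current, by time-reversal symmetry.

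Finally, consider a clean, nonparabolic ribbon, with only one- and two-body observables in Eq.~(\ref{maxent}). Each term of $\hat K$ then commutes with the position and momentum of at least one of the electrons $1,2,3$. So the symbol of $\hat K$ is annihilated by any product of three derivatives, one in a variable of each of these electrons. Suppose that $\hat K$ had order $s\geq3$, with leading symbol $F(T,P_x)$. If $\partial_TF=0$, then $F\propto P_x^s$, which is not annihilated by $\partial_{p_{x1}}\partial_{p_{x2}}\partial_{p_{x3}}$. Otherwise $\partial_TF$ has positive degree and depends on $\bp_3$, while
\[
k_{s-2}=\partial_TF\sum_{i<j}V(\br_i-\br_j)+(\text{a symbol smooth on }\bar\cX).
\]
Then $\partial_{x_1}\partial_{x_2}\nabla_{\bp_3}k_{s-2}$ is unbounded as $\br_1\to\br_2$, and cannot vanish. Hence $s\le2$. For $B=0$ and any flux history, with $\hat I_0=\hat L_z/2\pi R^2$, this leaves only
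\begin{equation}
\hat\rho=\exp\left[-\beta\big(\hat H_0-\xi\hat I_0-\mu N\big)-\kappa\hat I_0^2\right],
\label{final}
\end{equation}
with constant parameters and $\beta>0$. At fixed $N$ the term in $\mu$ is a normalization. For $B\neq0$ and constant flux the same form holds with $\hat H$ in place of $\hat H_0$. In that case the constrained quantity is the angular momentum, since the current itself is not conserved.

The term in $\kappa$ couples the momenta of two electrons with a strength that does not depend on their separation. It is absent if the two-body observables depend only on positions, or if they die out at large separation. Equation~(\ref{final}) then has exactly the form (\ref{HJ}). The state of Ref.~\onlinecite{HJ2} is the solution $\hat K=\beta(\hat H_0-\mu_0N)$. Because $\hat H_0=\hat H-A\hat\Pi+NA^2/2$, this is Eq.~(\ref{HJ}) with $\xi=2\pi\Phi/\Phi_0$ and $\mu=\mu_0-A^2/2$, at any flux and any switching rate. (The shift of $\mu$ is printed there with the opposite sign.) For this closed system, the choice of energy, particle number, and current made by HJ is thus fixed by the Liouville equation.

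\end{document}
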